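\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\calC}{\mathcal C}
\newcommand{\calV}{\mathcal V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Poi}{Poisson}

\title{Singular limits of persistence intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The persistence intensity, the density of an expected persistence diagram, is the usual target of kernel methods for diagram-valued data. It is known to exist for broad classes of random objects of fixed size. We show that it can be lost as the object grows, even when the randomness is independent and absolutely continuous. For $d$-dimensional images with independent voxel noise we determine exactly the degrees in which this can happen. In degrees $0$ and $d-1$ the expected diagram per unit volume is absolutely continuous, uniformly over signals and image sizes. In every intermediate degree there is a periodic signal for which the limit has a singular continuous component on a curve. The same happens for the \v{C}ech diagram of a randomly perturbed crystal in $\R^3$, and for a stationary, isotropic, finite-range random field in $\R^3$. For that field, births and deaths are paired across distances that grow as a power of the window size. The cause is a first-order phase transition for the rank of a finite-range random matrix, which we prove over every coefficient field.
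\end{abstract}

\noindent\textbf{Keywords:} expected persistence diagram; linking number; persistence intensity; phase transition; random matrix rank.

\section{Introduction}\label{sec:intro}

Many objects studied with persistent homology are large. A volumetric image, an atomic configuration or a spatial field produces a diagram with thousands of points, whose number grows in proportion to the volume observed. Such diagrams are commonly summarized by their expectation. The density of this expectation, the persistence intensity, is then estimated by kernel smoothing \citep{chen2015,chazal2019,wu2024}. \citet{pegoraro2026} extend this approach to regression on a covariate. They obtain minimax sup-norm rates when the conditional intensity is bounded and H\"older continuous.

For the intensity to describe the material or process under study, it should remain meaningful when the observation window is enlarged. We therefore ask the following question. If an object is built by local rules from independent, absolutely continuous random variables, does its expected diagram per unit volume have a density in the large-window limit? We show that, from dimension three on, the answer can be no.

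Our running example is a field made of random closed loops in $\R^3$. Each loop carries an independent amplitude, uniform on $[-1,1]$, and forms a thin valley or a thin ridge according to its sign. Valleys create one-dimensional classes and ridges destroy them. In each finite window the resulting birth--death pairs have a real-analytic intensity. In the limit, all but a small proportion of them satisfy
\[
\text{death}=-\text{birth},
\]
although the amplitudes are independent. The persistence pairing matches each of these valleys with a distant ridge of almost exactly the same magnitude.

\subsection{Expected diagrams of large objects}

Two groups of results bear on the question. The first concerns objects of fixed size. \citet{chazal2019} prove that the expected \v{C}ech and Vietoris--Rips diagrams of a finite point cloud with a joint density are absolutely continuous in positive degrees. Their argument partitions the configuration space according to the order of the simplices, and gives no bound proportional to the number of points. The sup-norm theories of \citet{wu2024} and \citet{pegoraro2026} take boundedness of the weighted intensity as a hypothesis. Estimation in partial optimal transport \citep{divol2021,pegoraro2026} does not need it.

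The second group concerns growing windows. \citet{hiraoka2018} prove that the diagram of a stationary ergodic point process, divided by the volume, converges to a deterministic measure. \citet{divol2019} treat independent samples, and \citet{hiraoka2022} treat cubical filtrations. These theorems do not say whether the limit has a density. Some limits are singular for an elementary reason: a shifted lattice gives an atom, and all degree-zero \v{C}ech classes are born at time zero. In those cases the singularity is already present in finite windows. We know of no earlier Euclidean model with independent randomness in which the limit creates it.

The closest phenomenon occurs in mean-field complexes. \citet{linial2016} found a discontinuous transition in the Linial--Meshulam model, and \citet{meszaros2025} and \citet{hino2026} computed limiting diagrams for related processes. Those complexes have no ambient geometry and are analysed through their tree-like local structure. Our models lie in a space of fixed dimension and have interactions of bounded range.

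\subsection{Overview of the results and the argument}

Theorem~\ref{thm:images} answers the question, degree by degree, for a signal observed with independent bounded noise on $\Z^d$. Absolute continuity holds for all signals if and only if the degree is $0$ or $d-1$. It therefore always holds for planar images, and first fails for tunnels in three-dimensional images. Theorem~\ref{thm:field} treats the running example, which has no lattice structure. Theorem~\ref{thm:cech} gives a point cloud that satisfies the hypotheses of \citet{chazal2019} in every window and has a limit with a singular part. Corollary~\ref{cor:stat} draws the statistical consequences.

The three examples have one cause. By Alexander duality, a persistent Betti number of intermediate degree is the rank of a matrix of linking numbers. Its columns are possible births and its rows are possible deaths. In our models this matrix has two phases, one of nearly full column rank and one of nearly full row rank. An interface between them has a cost proportional to its area, while the local excess of columns over rows acts as a random external field. Theorem~\ref{thm:rank} shows that the passage between the phases is of first order. The limiting rank then has a crease, and the limiting diagram, which is its mixed second derivative, charges the crease.

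This picture is that of the random field Ising model. Weak disorder preserves its transition in dimension three \citep{imry1975,imbrie1985,bricmont1988} and removes it in dimension two \citep{aizenman1990}. We borrow two ideas from that subject: changing the disorder inside a contour, due to \citet{ding2024}, and the coarse-graining of contours, due to \citet{chalker1983} and \citet{fisher1984}. A matrix rank comes with no spins or Hamiltonian, so the main work is to supply a contour inequality. We obtain it from linear algebra, with a local exchange of rows and columns in place of the spin flip.

\section{Diagrams in growing windows}\label{sec:framework}

\subsection{The normalized mean measure}

Homology has coefficients in an arbitrary fixed field $\F$. Let $D_L$ be the degree-$k$ diagram of a random object in a window of side $L$ in $\R^d$. We view it as a counting measure on the birth--death pairs $u=(u_1,u_2)$, and write
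\[
\Lambda_L:=L^{-d}\,\E D_L,
\qquad
\beta_L(u):=D_L\bigl((-\infty,u_1]\times(u_2,\infty]\bigr).
\]
Thus $\beta_L(u)$ is the rank of the map in homology from level $u_1$ to level $u_2$. Adding one cell to a filtration changes $\beta_L(u)$ by at most one \citep{hiraoka2018}. In the periodic models below, cutting a large window into windows of side $L$ therefore changes this rank by $O(1/L)$ per unit volume. Hence $L^{-d}\E\beta_L(u)$ converges, and $\Lambda_L$ converges vaguely on $\{u_1<u_2<\infty\}$ to a measure $\Lambda_\infty$. For the polygon field, convergence is part of Theorem~\ref{thm:field}.

We call $\Lambda_\infty$ \emph{$\varepsilon$-singular} on an open rectangle if its restriction has finite positive mass and atomless marginals, and the graph of a strictly decreasing function carries at least a fraction $1-\varepsilon$ of that mass.

\subsection{Three models}\label{sec:models}

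\paragraph{Noisy images.}
The voxel $v\in\{0,\ldots,L-1\}^d$ has value $X_v=g(v)+\xi_v$, where $g:\Z^d\to\R$ is deterministic and the $\xi_v$ are independent. Each cell of the cubical lattice enters the filtration at the largest value of its vertices.

\paragraph{The polygon field.}
Fix $n>0$ and an integer $M\geq4$. Let $(c_i)$ be a Poisson process of intensity $2n$ in $\R^3$. Independently for each $i$, let $\gamma_i$ be the oriented closed polygon through $M$ independent uniform points of the ball $B(c_i,2)$, and let $a_i$ be an independent uniform variable on $[-1,1]$. Such polygons are a standard model of confined ring polymers \citep{arsuaga2007}. Almost surely they are simple and pairwise disjoint. Let $3r_i$ be the smallest of $1$, the distance from $\gamma_i$ to the other polygons, and the distances between nonadjacent edges of $\gamma_i$. Set
\begin{equation}\label{eq:field}
f(x):=\sum_i a_i\bigl(1-\dist(x,\gamma_i)/r_i\bigr)_+ .
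\end{equation}
This field is continuous, bounded, stationary and isotropic, with a finite range of dependence. Let $f_L$ be the sum over $c_i\in[0,L)^3$, and let $D_L$ be the degree-one diagram of its sublevel sets in $[-3,L+3]^3$. We study it on the square $\Omega:=(-1,0)\times(0,1)$.

\paragraph{Perturbed crystals.}
A crystal is a locally finite subset of $\R^3$ that is invariant under $P\Z^3$ for some $P>0$. Its points in $[0,L)^3$ receive independent, identically distributed displacements, and $D_L$ is the degree-one \v{C}ech diagram of the resulting cloud.

\section{Main results}\label{sec:results}

\subsection{A dichotomy for noisy images}

\begin{theorem}[Absolute continuity and homological degree]\label{thm:images}
Let $d\geq2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $k\in\{0,d-1\}$, and let the $\xi_v$ have densities bounded by $K_0$. For every signal, every $L$ and every Borel set $E\subset\R^2$,
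\[
\Lambda_L(E)\leq 2\cdot3^{d/2}K_0\,\Leb(E)^{1/2}.
\]
In particular, every vague limit of $\Lambda_L$ is absolutely continuous.
\item Let $1\leq k\leq d-2$ and $\varepsilon\in(0,1)$. There is a periodic signal $g:\Z^d\to\{0,\pm3,\pm6\}$ with the following property. If the $\xi_v$ have any common density supported in $[-1,1]$, then $\Lambda_\infty$ is $\varepsilon$-singular on a rectangle at positive distance from the diagonal.
\end{enumerate}
\end{theorem}

In part (ii), every finite point of $D_L$ has the form $(X_v,X_w)$ with $v\neq w$. So $\Lambda_L$ has a density for each $L$, and this density is bounded if the noise density is. The births alone and the deaths alone remain absolutely continuous in the limit. The singular part comes entirely from how they are paired.

\subsection{An isotropic field and a point cloud}

For the running example the curve is explicit.

\begin{theorem}[Concentration on the antidiagonal]\label{thm:field}
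For every $\varepsilon\in(0,1)$ there is $n_0$ such that the following holds for $n\geq n_0$ and all sufficiently large $M$. For each $L$, the measure $\Lambda_L$ of the field \eqref{eq:field} has a bounded real-analytic density $\lambda_L$ on $\Omega$. These measures converge on $\Omega$ to a measure $\Lambda_\infty$ whose marginal densities are at most $n$, and
\[
(1-\varepsilon)n\leq\Lambda_\infty\{u\in\Omega:u_1+u_2=0\}\leq\Lambda_\infty(\Omega)\leq n .
\]
\end{theorem}

\begin{theorem}[A singular \v{C}ech limit]\label{thm:cech}
For every $\varepsilon\in(0,1)$ there are a crystal in $\R^3$ and $\vartheta>0$ with the following property. If the displacements have any density supported in $B(0,\vartheta)$, then $\Lambda_\infty$ is $\varepsilon$-singular on a rectangle at positive distance from the diagonal.
\end{theorem}

\subsection{Consequences for intensity estimation}

For the polygon field, each point of $D_L$ in $\Omega$ equals $(a_i,a_j)$ for a unique pair of polygons. We call $|c_i-c_j|$ the \emph{span} of that point.

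\begin{corollary}[Divergence and long-range pairing]\label{cor:stat}
In the setting of Theorem~\ref{thm:field}, put $u^*=(-1/2,1/2)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $c>0$ such that the supremum of $\lambda_L$ on any fixed neighbourhood of $u^*$ is at least $cL$ for all large $L$.
\item If a kernel $K_U\geq0$ is bounded below by a positive constant near the origin, then there is $c>0$ such that, for small $h$,
\[
\int_\Omega h^{-2}K_U\bigl((u-u^*)/h\bigr)\,d\Lambda_\infty(u)\geq c/h .
\]
\item If $\ell_L=o(L^{1/3})$, the expected number of points of $D_L$ in $\Omega$ with span larger than $\ell_L$ is at least $(1-\varepsilon-o(1))\,\E D_L(\Omega)$.
\end{enumerate}
\end{corollary}

The boundedness hypothesis of sup-norm intensity estimation thus holds on $\Omega$ in every window, but not uniformly in the window after division by the volume. Weights that vanish only on the diagonal do not change this. The effect on regression is visible even when a covariate $z$ merely shifts the field to $f+z$. The singular part then lies on the line $u_1+u_2=2z$, so the limiting conditional mean measure is discontinuous in total variation at every $z$. Part (iii) matters when diagram points are mapped back to the object, because most features cannot be assigned to a single bounded location.

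\section{A phase transition for random ranks}\label{sec:rank}

\subsection{The matrix model}

Distances in $\Z^d$ are measured in the $\ell^1$ norm, and $Q_L:=\{0,\ldots,L-1\}^d$. Let $(S,\pi)$ be a standard probability space. An \emph{item} is a pair $(x,\sigma)$ consisting of a site $x\in\Z^d$ and a type $\sigma\in S$. Let $A$ be a measurable, symmetric, integer-valued function of two items. We assume that $A$ is invariant under simultaneous translations, and that it vanishes when the two sites are more than $R$ apart, where $R\geq1$ is an integer.

\emph{Columns} and \emph{rows} are items that arrive at each site according to independent Poisson processes of rate one, with independent types of law $\pi$. The entry of a row $j$ in a column $i$ is $A(i,j)$, read in $\F$. Let $r_L(s,t)$ be the rank of the matrix formed by the columns in $Q_L$ that have arrived by time $s$ and the rows in $Q_L$ that have arrived by time $t$.

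Divide a large box into boxes of side $L$ and delete the rows within distance $R$ of their boundaries. The matrix becomes block diagonal. Comparing ranks shows that there is a function $\rho$ with
\begin{equation}\label{eq:rate}
\bigl|L^{-d}\E r_L(s,t)-\rho(s,t)\bigr|\leq C_{d,R}\,t/L .
\end{equation}
It is symmetric, vanishes on the axes and is $1$-Lipschitz in each variable. The rank gained by adding given rows can only increase when columns are added. Hence $\rho(s,t)=\mu([0,s]\times[0,t])$ for a measure $\mu$ whose marginal densities are at most one.

\subsection{The local assumption and the transition}

Let $\calC$ be the set of columns within distance $R$ of the origin that have arrived by time $n$. For a subspace $W\subset\F^{\calC}$, let $W'\subset W$ be the subspace annihilated by the rows at the origin that have arrived by time $n$. These rows \emph{fail on $W$} if both of the following occur:
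\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $\dim W-\dim W'<(1-\eta)n$;
\item some vector of $W'$ is nonzero at a column within distance one of the origin.
\end{enumerate}

\begin{assumption}[Local efficiency at level $(n,\eta)$]\label{ass:local}
There is a measurable function $q(\calC)$, with $\E q(\calC)\leq\eta$, such that for every subspace $W\subset\F^{\calC}$
\[
\Pp(\text{the rows fail on }W\mid\calC)\leq q(\calC).
\]
\end{assumption}

The assumption involves only a bounded region. It says that the rows at a site usually either impose nearly $n$ independent constraints or force all solutions to vanish near that site.

\begin{theorem}[First-order transition]\label{thm:rank}
Let $d\geq3$ and $\varepsilon\in(0,1)$. There are $\eta>0$ and $n_1$, depending only on $d$, $R$ and $\varepsilon$, with the following property. If $n_1\leq a<b$ and Assumption~\ref{ass:local} holds at level $(n,\eta)$ for every $n\in[a,b]$, then
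\begin{equation}\label{eq:squares}
\mu\bigl((s,t]^2\bigr)\geq(1-\varepsilon)(t-s),\qquad a\leq s<t\leq b .
\end{equation}
Consequently $\mu\{(t,t):a<t\leq b\}\geq(1-\varepsilon)(b-a)$.
\end{theorem}

We use two choices of $A$, and in both $R$ is independent of $M$. In the \emph{inner-product model}, types are uniform on $\{0,1\}^M$ and
\[
A\bigl((x,\sigma),(y,\sigma')\bigr)=\langle\sigma,\sigma'\rangle\,\mathbf 1\{|x-y|\leq1\}.
\]
In the \emph{polygon model}, $d=3$, an item at $x$ is a polygon as in Section~\ref{sec:models} whose centre is uniform in $x+[0,1)^3$, and $A$ is the linking number.

\begin{proposition}[Verification of local efficiency]\label{prop:local}
For every $\eta\in(0,1)$ there is $n_2$ with the following property. For each $b\geq n_2$ and all sufficiently large $M$, both models satisfy Assumption~\ref{ass:local} at level $(n,\eta)$ for every $n\in[n_2,b]$.
\end{proposition}

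Appendix~\ref{app:rank} proves these two statements. Appendix~\ref{app:main} converts ranks into persistent Betti numbers and proves the results of Section~\ref{sec:results}.

\section{Discussion}\label{sec:discussion}

For images with independent noise, the extreme homological degrees reduce to the merging of connected components, and a density survives at every image size. The intermediate degrees can encode general systems of linear equations, and they inherit the phase transitions of such systems. Local dependence and smooth noise are then not enough to justify an intensity for large objects. Methods that target the mean measure itself, such as the transport estimators of \citet{divol2021} and \citet{pegoraro2026}, still have a well-defined target.

Our results do not decide whether the limit is singular for the \v{C}ech diagram of a homogeneous Poisson process or for a stationary Gaussian field. They also do not cover unbounded voxel noise in intermediate degrees. The proof uses an exact symmetry between rows and columns, together with a large number of linked cycles per interaction volume. It would be useful to remove either requirement, and to find the exact growth rates in Corollary~\ref{cor:stat}.

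\appendix

\section{Proofs for Section~\ref{sec:rank}}\label{app:rank}

\renewcommand{\thelemma}{A\arabic{lemma}}

In Sections~\ref{app:contours}--\ref{app:rankproof}, the positive constants $c$ and $C$ depend only on $d\geq3$ and $R$.

\subsection{Auxiliary lemmas on contours}\label{app:contours}

Put $K:=2R+1$. A set of sites is \emph{$K$-connected} if it is connected in the graph $G_K$ that joins sites at distance at most $K$. Let $\partial V$ be the set of sites at distance exactly one from $V$. Let $\calV_p$ be the family of finite sets $V\ni0$ such that $V$ and $V^c$ are $K$-connected and $|\partial V|=p$. Let $V_j$ be the union of the dyadic cubes of side $2^j$ that have more than half of their sites in $V$, so that $V_0=V$.

The next lemma is the coarse-graining estimate of \citet{fisher1984}, adapted to $K$-connected sets.

\begin{lemma}[Coarse-grained contours]\label{lem:coarse}
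For $V\in\calV_p$ we have $|V_j\triangle V_{j+1}|\leq C2^jp$, and $V_j=\emptyset$ if $2^{j(d-1)}>Cp$. As $V$ ranges over $\calV_p$, the set $V_j$ takes at most $\exp\{C(j+1)p\,2^{-j(d-1)}\}$ values. In particular $|\calV_p|\leq e^{Cp}$.
\end{lemma}

\begin{proof}
We first show that $\partial V$ is $2K$-connected, by the argument of \citet{timar2013}. Triangles generate the cycle space of $G_K$. Suppose that the edges of $G_K$ between $V$ and $V^c$ split into two nonempty classes, with no triangle meeting both. The indicator of one class is then a cocycle modulo two, hence the coboundary of a function. That function is constant on $V$ and on $V^c$, which is a contradiction. So these edges are connected through shared vertices. A lattice geodesic between the endpoints of each of them meets $\partial V$, and each site of $\partial V$ is an endpoint of one of length one. This proves the claim.

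The set $\partial V$ meets both halves of the first coordinate axis. Hence some nearest-neighbour walk from the origin, of length at most $Cp$, visits all of $\partial V$.

For a box $B$ with sides between $2^j$ and $2^{j+1}$, the isoperimetric inequality gives
\[
\min\{|B\cap V|,|B\setminus V|\}\leq C2^j|B\cap\partial V| .
\]
If $B$ contains one dyadic cube of side $2^j$ in $V_j$ and another outside $V_j$, it follows that $|B\cap\partial V|\geq c2^{j(d-1)}$. The set $V_j\triangle V_{j+1}$ is covered by dyadic cubes of side $2^{j+1}$ of this kind, which gives the first assertion. Likewise, there are at most $Cp2^{-j(d-1)}$ pairs of adjacent cubes of side $2^j$ with exactly one member in $V_j$. This gives the second assertion.

These pairs determine $V_j$, and each of them meets $\partial V$. If there are any, list them in the order in which the walk first visits them. Repeat the last pair so that the list has length $m=\lceil Cp2^{-j(d-1)}\rceil$. In units of $2^j$, the successive displacements along the list, starting from the origin, are integer vectors of total length at most $C(p2^{-j}+m)\leq C2^{jd}m$. There are at most $(C2^{jd})^{dm}$ such lists.
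\end{proof}

Fix a translate $Q$ of $Q_L$. Let $\omega$ consist of the rows and columns, at all sites, that have arrived by time $n$. Let $W(\omega)$ be the space of vectors indexed by the columns in $Q$ that are annihilated by \emph{all} rows, including those outside $Q$. Put $N(\omega):=\dim W(\omega)$.

For a finite set $V$, let $\mathsf c(V)$ and $\mathsf r(V)$ be the numbers of columns and rows of $\omega$ in $V$. Obtain $\omega^V$ by turning each row in $V$ into a column and each column in $V$ into a row. This operation preserves the law of $\omega$. Define
\[
\Delta_V:=N(\omega^V)-N(\omega)+\mathsf c(V)-\mathsf r(V).
\]

\begin{lemma}[Effect of exchanging rows and columns]\label{lem:flip}
As $n\to\infty$, uniformly in $Q$, $A$ and $\pi$,
\[
\Pp\bigl(\Delta_V\geq np/2\text{ for some }p\geq1\text{ and }V\in\calV_p\bigr)\to0 .
\]
\end{lemma}

\begin{proof}
Given the items, their labels as rows or columns are independent fair bits. Let $V,V'$ be finite, put $E=V\triangle V'$, and let $J$ be the number of items in $E$. Condition on the items and on the labels outside $E$. Reversing all labels in $E$ changes the sign of $\Delta_V-\Delta_{V'}$, so this variable has conditional mean zero. Changing one label changes it by at most $6$. The bounded-differences inequality and $J\sim\Poi(2n|E|)$ give, for $0\leq\theta\leq2/5$,
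\[
\E e^{\theta(\Delta_V-\Delta_{V'})}\leq\E e^{5\theta^2J}\leq e^{20n\theta^2|E|}.
\]
Apply this to $V_j$ and $V_{j+1}$ with $\theta=c2^{-j}(j+1)^{-2}$. By Lemma~\ref{lem:coarse} and Markov's inequality,
\begin{equation}\label{eq:increment}
\Pp\Bigl(\Delta_{V_j}-\Delta_{V_{j+1}}\geq\frac{np}{4(j+1)^2}\Bigr)
\leq\exp\{-cnp\,2^{-j}(j+1)^{-4}\}.
\end{equation}
The increments sum to $\Delta_V$. So if $\Delta_V\geq np/2$, one of the events in \eqref{eq:increment} occurs with $2^{j(d-1)}\leq Cp$.

There are at most $\exp\{C(j+1)p2^{-j(d-1)}\}$ pairs $(V_j,V_{j+1})$. Since $d\geq3$,
\[
(j+1)2^{-j(d-1)}\leq C2^{-j}(j+1)^{-4}.
\]
For large $n$, the union bound over these pairs therefore uses at most half of the exponent in \eqref{eq:increment}. Also $2^j\leq C\sqrt p$, so $p2^{-j}(j+1)^{-4}\geq cp^{1/3}$. The probability in the lemma is at most $\sum_{p\geq1}C\log(2p)e^{-cnp^{1/3}}$, which tends to zero.
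\end{proof}

\subsection{The contour inequality}

Let $U$ be the set of sites carrying a column at which some vector of $W(\omega)$ is nonzero.

\begin{lemma}[Solutions vanish at most sites]\label{lem:peierls}
For every $\varepsilon_0>0$ there are $\eta>0$ and $n_1\geq1$, depending only on $d$, $R$ and $\varepsilon_0$, with the following property. If $n\geq n_1$ and Assumption~\ref{ass:local} holds at level $(n,\eta)$, then $\Pp(x\in U)\leq\varepsilon_0$ for every $Q$ and $x\in Q$.
\end{lemma}

\begin{proof}
By translation we take $x=0$. For $V\in\calV_p$ define
\[
V^\circ:=\{y:\dist(y,V^c)>R\},\qquad\Gamma:=(V\setminus V^\circ)\cup\partial V .
\]
Then $|\Gamma|=|V\setminus V^\circ|+p\leq Cp$. We take $\eta$ so small that $\eta|\Gamma|\leq p/8$ always holds.

\medskip\noindent
\emph{Step 1: a good event.}
Fix $V\in\calV_p$ with $V\subset Q$. Let $W_0$ be the space of vectors on the columns in $V$ that are annihilated by the rows in $V^\circ$. Impose the rows at the sites of $\Gamma$, one site at a time in lexicographic order. This gives spaces $W_0\supset W_1\supset\cdots\supset W_{|\Gamma|}$. Say that $y\in\Gamma$ fails if its rows fail on the restriction of the current space to the columns within distance $R$ of $y$. The loss of dimension is the same for the current space and for this restriction. Let $F_V$ be the number of failing sites.

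Given all columns and all rows imposed earlier, $y$ fails with probability at most $q_y$, the translate of the function $q$ in Assumption~\ref{ass:local}. The variables $q_y$ at sites more than $2R$ apart are independent. Any $\lceil p/8\rceil$ sites include at least $cp$ that are this far apart. Together with the Poisson tail bound, this gives
\[
\Pp(F_V>p/8)\leq2^{Cp}\eta^{cp},
\qquad
\Pp\bigl(\mathsf r(V\setminus V^\circ)>n|V\setminus V^\circ|+np/4\bigr)\leq e^{-cnp}.
\]
Now use $|\calV_p|\leq e^{Cp}$ and Lemma~\ref{lem:flip}. For small $\eta$ and large $n$, with probability at least $1-\varepsilon_0$, every $p$ and every $V\in\calV_p$ contained in $Q$ satisfy
\begin{equation}\label{eq:good}
F_V\leq p/8,\qquad
\mathsf r(V\setminus V^\circ)\leq n|V\setminus V^\circ|+np/4,\qquad
\Delta_V<np/2 .
\end{equation}
We show that \eqref{eq:good} excludes $0\in U$.

\medskip\noindent
\emph{Step 2: construction of a contour.}
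Suppose that $0\in U$, and let $U_0$ be its $K$-connected component in $U$. Let $Z_\infty$ be the infinite $K$-connected component of the cofinite set $\{y:\dist(y,U_0)\geq2\}$. Put
\[
V:=\{y:\dist(y,Z_\infty)\geq2\}.
\]
Then $U_0\subset V$. All sites at distance at least two from $Q$ belong to $Z_\infty$, so $V\subset Q$.

A site of $\Gamma$ lies outside $Z_\infty$ but within distance $R+1\leq K$ of it. Since $Z_\infty$ is a whole $K$-connected component,
\begin{equation}\label{eq:near}
\dist(y,U_0)\leq1\qquad\text{for every }y\in\Gamma .
\end{equation}
The set $V^c$ is $K$-connected because $Z_\infty$ is. Each site of $V$ is joined within $V$ to a site of $V\cap\Gamma$, and hence to $U_0$. Thus $V\in\calV_p$ with $p=|\partial V|$.

A site of $U\setminus V$ is more than $K$ away from $U_0$, and its nearest site in $V$ belongs to $\Gamma$. By \eqref{eq:near}, it is more than $2R$ away from $V$. No row can therefore have nonzero entries both in $U\cap V$ and in $U\setminus V$. It follows that
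\[
W(\omega)=W_{\rm in}\oplus W_{\rm out},
\]
where the two summands are supported in $U\cap V$ and $U\setminus V$ respectively.

\medskip\noindent
\emph{Step 3: exchange of rows and columns.}
The rows in $V^\circ$ have nonzero entries only at columns in $V$. Let $\kappa$ be the dimension of the space of linear relations among these rows. Then
\[
\dim W_0=\mathsf c(V)-\mathsf r(V^\circ)+\kappa .
\]
In $\omega^V$, each such relation is a vector indexed by the columns in $V^\circ$. The new rows in $V$ annihilate it because $A$ is symmetric. The rows outside $V$ annihilate it because they are more than $R$ away. The space $W_{\rm out}$ also remains in the kernel, since the new rows do not reach its support. These two spaces have disjoint supports, so $N(\omega^V)\geq\kappa+\dim W_{\rm out}$. Therefore
\begin{equation}\label{eq:contour}
\Delta_V\geq\kappa-\dim W_{\rm in}+\mathsf c(V)-\mathsf r(V)
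=\dim W_0-\dim W_{\rm in}-\mathsf r(V\setminus V^\circ).
\end{equation}

\medskip\noindent
\emph{Step 4: the cost of the boundary.}
Every space in the chain of Step 1 contains $W_{\rm in}$. By \eqref{eq:near}, condition (F2) thus holds at every site of $\Gamma$. Each site that does not fail must then lower the dimension by at least $(1-\eta)n$. Hence
\[
\dim W_0-\dim W_{\rm in}\geq(1-\eta)n(|\Gamma|-F_V)\geq n\bigl(|V\setminus V^\circ|+3p/4\bigr).
\]
With \eqref{eq:contour} and the second bound in \eqref{eq:good}, this gives $\Delta_V\geq np/2$, contrary to the third.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}\label{app:rankproof}

\begin{proof}
Choose $\varepsilon_0$ such that $(2R+1)^d\varepsilon_0\leq\varepsilon/2$ and $\sqrt{2\varepsilon_0}\leq\varepsilon/2$. Apply Lemma~\ref{lem:peierls} with $Q=Q_L$ and $n\in[a,b]$. Including the rows outside $Q_L$ changes expected ranks by $O(L^{d-1})$, and so does not affect $\rho$.

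First add the rows that arrive in $(n,n+\delta]$. A new row more than $R$ away from $U$ annihilates $W(\omega)$, so it lies in the span of the old rows. The expected number of other new rows is at most $\delta(2R+1)^d\,\E|U|$. Letting $L\to\infty$ gives
\begin{equation}\label{eq:addrows}
\rho(n,n+\delta)-\rho(n,n)\leq\varepsilon\delta/2 .
\end{equation}

Next remove the columns that arrived in $(n-\delta,n]$, where $\delta\leq n$. A column at a site outside $U$ occurs in no linear relation among the columns. Removing any collection of such columns lowers the rank by their number. By the Cauchy--Schwarz inequality,
\[
\E\,\mathsf c(U)\leq L^d\sqrt{(n^2+n)\varepsilon_0}\leq L^dn\varepsilon/2 .
\]
Given the matrix at time $n$, the arrival times are uniform on $[0,n]$. Hence
\begin{equation}\label{eq:removecols}
\rho(n,n)-\rho(n-\delta,n)\geq(1-\varepsilon/2)\delta .
\end{equation}

By symmetry of $\rho$,
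\[
\mu\bigl((s,t]^2\bigr)=\{\rho(t,t)-\rho(s,t)\}-\{\rho(s,t)-\rho(s,s)\}.
\]
Using \eqref{eq:removecols} at $n=t$ and \eqref{eq:addrows} at $n=s$ proves \eqref{eq:squares}. For the last assertion, sum \eqref{eq:squares} over the dyadic partitions of $(a,b]$. The corresponding unions of squares decrease to the diagonal segment.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

We use the following observation of \citet{odlyzko1988}. If vectors $v_1,v_2,\ldots$ span a space of dimension $j$ over $\F$, and the $\zeta_l\in\{0,1\}$ are independent fair bits, then for every $v_0$
\begin{equation}\label{eq:odlyzko}
\Pp\Bigl(v_0+\sum_l\zeta_lv_l=0\Bigr)\leq2^{-j}.
\end{equation}
To see this, condition on all bits except those of $j$ independent vectors.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
\emph{Step 1: frames and bits.}
Generate a polygon as follows. In each of $\lfloor M/3\rfloor$ disjoint triples of consecutive vertices, draw two candidates for the middle vertex and select one by a fair bit $\zeta_l$. Call everything except the bits the \emph{frame}. As a cycle, the polygon equals $\gamma^0+\sum_l\zeta_l\phi_l$. Here $\gamma^0$ is determined by the frame, and the $\phi_l$ are independent quadrilaterals with independent uniform vertices in the ball.

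The entries of a row with centre $z\in[0,1)^3$ thus form a vector $v_0+\sum_l\zeta_lv_l$. These vectors are supported on the set $\calC(z)$ of columns whose centres are less than $4$ away from $z$. This set contains all columns at sites within distance one of the origin.

The inner-product model has the same form. There the bits are the type of the row, $v_0=0$, and $v_l$ lists the $l$th coordinates of the column types. We give each row a dummy centre $z$, and let $\calC(z)=\calC$.

Call a frame \emph{spanning} if its vectors $v_l$, $l\geq1$, span $\F^{\calC(z)}$. This property is preserved when columns are removed.

\medskip\noindent
\emph{Step 2: frames are spanning for large $M$.}
We claim that, with probability tending to one as $M\to\infty$, all rows at the origin up to time $b$ have spanning frames for the columns up to time $b$. By dominated convergence it suffices to treat one row, conditionally on all sites and centres. Put $J=|\calC(z)|$.

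In the inner-product model we need the $J$ column types to be linearly independent. By \eqref{eq:odlyzko}, applied modulo the span of the preceding types, this fails with probability at most $2^{J-M}$.

In the polygon model, let $\gamma_1,\ldots,\gamma_J$ be the columns and $B_1,\ldots,B_J$ their open balls. Each $B_i$ meets $B(z,2)$. Given $m$, choose $r$ so large that, with probability at least $1-2^{-m}$, each $B_i$ meets at least $J+m$ of the row's quadrilaterals $\phi_1,\ldots,\phi_r$. Condition on these quadrilaterals, which are simple and disjoint, and suppose that this event occurs.

If $\phi_l$ meets $B_i$, a uniform quadrilateral in $B_i$ has positive probability of linking $\phi_l$ once and none of the other $r-1$. A small quadrilateral around an edge of $\phi_l$ does so, and the condition is open. With probability tending to one, the frame of $\gamma_i$ therefore contains such a quadrilateral for each $\phi_l$ that meets $B_i$.

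Apply \eqref{eq:odlyzko} to the bits of $\gamma_i$. The vector $(\lk(\phi_l,\gamma_i))_{l\leq r}$ lies in the span of the corresponding vectors for $\gamma_1,\ldots,\gamma_{i-1}$ with probability at most $2^{-m}+o(1)$. So the row's frame is spanning with probability at least $1-(J+1)2^{-m}-o(1)$. Since $m$ is arbitrary, the claim follows.

\medskip\noindent
\emph{Step 3: a covering fact.}
Let $\theta:=\eta/4$. There is $\kappa_0=\kappa_0(\theta)>0$ with the following property. Every measurable $Y\subset[0,1)^3$ of volume at least $\theta$ contains points $z_1,\ldots,z_4$ such that, for some ball $B'\subset[0,1)^3$ of volume at least $\kappa_0$,
\begin{equation}\label{eq:cover}
\calC(z)\subset\calC(z_1)\cup\cdots\cup\calC(z_4)\qquad\text{for all }z\in B'.
\end{equation}
Only the polygon model needs an argument. Divide the unit cube into cubes of small side $\ell$, and choose one in which $Y$ has relative volume at least $\theta$. Take a tetrahedron of nearly maximal volume with vertices $z_i$ in that part of $Y$. A bounded dilate of it contains that part, so its volume is at least an absolute constant times $\theta\ell^3$. It therefore contains a ball of radius $2\varrho$, where $\varrho$ is an absolute constant times $\theta\ell$. Let $B'$ be the concentric ball of radius $\varrho$, and choose $\ell$ so that $3\ell^2\leq2\varrho$.

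For $z\in B'$ and $w\in\R^3$, some vertex satisfies $(z_i-z)\cdot(w-z)\geq\varrho|w-z|$. If $|w-z|\geq1$, then
\[
|w-z_i|^2\leq|w-z|^2-2\varrho+3\ell^2\leq|w-z|^2 .
\]
If $|w-z|<1$, then $|w-z_i|<4$ for every $i$. This proves \eqref{eq:cover}.

\medskip\noindent
\emph{Step 4: sequential exposure.}
Fix $\calC$ and $W$. Let $W_\tau\subset W$ be the subspace annihilated by the rows at the origin up to time $\tau$. Let $j_\tau(z)$ be the dimension of its restriction to $\calC(z)$. Call a row \emph{wasted} if its frame is spanning and it annihilates the current space. By \eqref{eq:odlyzko}, applied in the dual of that space, a row arriving at time $\tau$ with centre $z$ is wasted with conditional probability at most $2^{-j_{\tau-}(z)}$. If all frames are spanning, each row that is not wasted lowers the dimension by one.

Choose $m$ with $2^{-m}\leq\theta$. Let $\tau_*$ be the first time at which $\{z:j_\tau(z)\leq m\}$ has volume at least $\theta$. Before $\tau_*$, rows that are not wasted arrive at rate at least $1-2\theta$. So the event that all frames are spanning, $\tau_*>(1-\theta)n$, and (F1) holds has probability at most
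\[
\Pp\bigl\{\Poi\bigl((1-3\theta)n\bigr)<(1-4\theta)n\bigr\}.
\]

Suppose instead that $\tau_*\leq(1-\theta)n$, and apply Step 3 at time $\tau_*$. The restriction of $W_{\tau_*}$ to $\bigcup_{z\in B'}\calC(z)$ has dimension at most $4m$. Each later row with centre in $B'$ that is spanning and not wasted lowers this dimension. As long as $W_\tau$ satisfies (F2), we have $j_\tau\geq1$ everywhere, so unwasted rows with centre in $B'$ arrive at rate at least $\kappa_0/2$. The event that all frames are spanning, $\tau_*\leq(1-\theta)n$, and (F2) holds at time $n$ thus has probability at most
\[
\Pp\bigl\{\Poi(\kappa_0\theta n/2)\leq4m\bigr\}.
\]

The two bounds depend only on $n$ and $\eta$, and their sum is at most $\eta/2$ for $n\geq n_2(\eta)$. We may therefore take
\[
q(\calC)=\eta/2+\Pp(\text{some frame is not spanning}\mid\calC).
\]
By Step 2, if $M$ is large then $\E q(\calC)\leq\eta$ for all $n\in[n_2,b]$.
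\end{proof}

\section{Proofs for Section~\ref{sec:results}}\label{app:main}

\setcounter{lemma}{0}
\renewcommand{\thelemma}{B\arabic{lemma}}
\renewcommand{\theHlemma}{B\arabic{lemma}}

\subsection{Choice of parameters and a linking lemma}

Given $\varepsilon$, take $\eta$ and $n_1$ from Theorem~\ref{thm:rank} with $\varepsilon/2$ in place of $\varepsilon$. Put $a=\max\{n_1,n_2\}$, let $b\geq2a/\varepsilon$, and take $M$ as in Proposition~\ref{prop:local}. For either model,
\begin{gather}
\mu\bigl((s,t]^2\bigr)\geq(1-\varepsilon/2)(t-s)\qquad(a\leq s<t\leq b),\label{eq:par1}\\
(1-\varepsilon)b\leq(1-\varepsilon/2)(b-a)\leq\mu\{(t,t):0<t<b\}\leq\mu\bigl([0,b]^2\bigr)\leq b .\label{eq:par2}
\end{gather}

\begin{lemma}[Persistence as a linking rank]\label{lem:link}
Let $1\leq k\leq d-2$ and $k'=d-k-1$. Let $T_i$ and $T'_j$ be finitely many pairwise disjoint open subsets of a closed box in $\R^d$. Suppose that $H_k(T_i)$ and $H_{k'}(T'_j)$ are one-dimensional, generated by cycles $\alpha_i$ and $\alpha'_j$. Let $X\subset Y$ be compact semialgebraic sets such that:
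\begin{enumerate}[label=\textup{(\alph*)}]
\item each component of $X$ either lies in some $T_i$, or is contractible and disjoint from all $T_i$;
\item $Y$ contains every point of the box outside $\bigcup_jT'_j$.
\end{enumerate}
Call $i$ active if $H_k(X\cap T_i)\to H_k(T_i)$ is nonzero, and $j$ active if $H_{k'}(T'_j\setminus Y)\to H_{k'}(T'_j)$ is nonzero. Then the rank of $H_k(X)\to H_k(Y)$ equals the rank over $\F$ of the matrix $(\lk(\alpha_i,\alpha'_j))$ restricted to active indices.
\end{lemma}

\begin{proof}
By Alexander duality, linking is a perfect pairing between $H_k(Y)$ and $H_{k'}(\mathbb S^d\setminus Y)$. The required rank is therefore that of the linking pairing between $H_k(X)$ and $H_{k'}(\mathbb S^d\setminus Y)$. By (a), the first space is $\bigoplus_iH_k(X\cap T_i)$. By (b), the second is the direct sum of the spaces $H_{k'}(T'_j\setminus Y)$ and of a space of classes outside the box. The latter classes link no cycle in the box. On the remaining summands the pairing factors through $H_k(T_i)\times H_{k'}(T'_j)$, and the maps to these one-dimensional spaces are onto exactly for active indices.
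\end{proof}

\subsection{Proofs of Theorem~\ref{thm:field} and Corollary~\ref{cor:stat}}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Use the polygon model, with $n_0=2a/\varepsilon$ and $b=n$. Regard a polygon with $a_i<0$ as a column arriving at time $n(1+a_i)$, and one with $a_j>0$ as a row arriving at time $n(1-a_j)$. These are the Poisson processes of Section~\ref{sec:rank}, up to time $n$.

The open $r_i$-neighbourhoods of the polygons are disjoint. Any neighbourhood of $\gamma_i$ of radius at most $r_i$ is a union of convex neighbourhoods of edges, whose nerve is a cycle. Its first homology is thus generated by $\gamma_i$. For $u\in\Omega$, the set $\{f_L\leq u_1\}$ consists of such neighbourhoods of the polygons with $a_i\leq u_1$, and $\{f_L>u_2\}$ consists of such neighbourhoods of those with $a_j>u_2$. By Lemma~\ref{lem:link}, $\beta_L(u)$ is the rank of the linking matrix of these two families. Hence, almost surely,
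\begin{equation}\label{eq:identity}
\beta_L(u)=r_L\bigl(n(1+u_1),\,n(1-u_2)\bigr).
\end{equation}

Conditioning on the numbers of columns and rows gives
\[
\E r_L(s,t)=e^{-(s+t)L^3}\sum_{i,j\geq0}\frac{(sL^3)^i(tL^3)^j}{i!\,j!}\,m_{ij},
\qquad 0\leq m_{ij}\leq i .
\]
This is an entire function, so its mixed derivative gives a bounded real-analytic density on $\Omega$. By \eqref{eq:rate} and \eqref{eq:identity}, $\Lambda_L$ converges on $\Omega$ to the image of $\mu|_{(0,n)^2}$ under $(s,t)\mapsto(s/n-1,\,1-t/n)$. This map sends the diagonal to the line $u_1+u_2=0$, and \eqref{eq:par2} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stat}]
We work in the coordinates $(s,t)$, and constants may now depend on $n$. The point $u^*$ becomes $(n/2,n/2)$, and $n/2>a$. Part (ii) follows from \eqref{eq:par1} applied to a square of side proportional to $h$.

By \eqref{eq:rate} and \eqref{eq:par1}, a square $(s,s+\delta]^2\subset(a,n]^2$ has $\Lambda_L$-mass at least
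\begin{equation}\label{eq:finite}
(1-\varepsilon/2)\delta-C/L .
\end{equation}
For $\delta=4C/L$ this is at least $\delta/4$, while the area is $\delta^2$. This proves (i).

For (iii), we may assume $\ell_L\geq1$. Partition $(a,n]$ into intervals of length $\delta_L$, where $L\delta_L\to\infty$ and $\ell_L^3\delta_L\to0$. By \eqref{eq:finite}, the associated squares have total mass at least $(1-\varepsilon)n-o(1)$. The expected number, per unit volume, of column--row pairs with centres within $\ell_L$ and arrival times within $\delta_L$ is $O(\ell_L^3\delta_L)=o(1)$. Each pair accounts for at most one diagram point. Since $\Lambda_L(\Omega)\leq n$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:images}}\label{app:images}

\begin{proof}[Proof of part (i)]
Consider degree-zero persistence on a graph with $L^d$ vertices and degrees at most $3^d$. Let $p_v\leq K_0$ and $F_v$ be the density and distribution function of $X_v$. Each finite diagram point is $(X_v,X_w)$, where $v$ minimizes $X$ on a component of $\{X<X_w\}$ adjacent to $w$. A vertex gives birth to at most one point. For $\theta>0$, the points with $F_v(X_v)<\theta$ therefore have expected number at most $\theta L^d$.

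Fix $w$, and condition on $X_w=t$ and on the set $\{v:X_v<t\}$. The values in this set remain independent, with densities $p_v/F_v(t)$ on $(-\infty,t)$. Let $H$ be one of its components. For $s<t$ put $q_v=F_v(s)/F_v(t)$. The minimum over $H$, restricted to the event that its vertex satisfies $F_v(X_v)\geq\theta$, has density
\[
\sum_{v\in H:\,F_v(s)\geq\theta}\frac{p_v(s)}{F_v(s)}\,q_v\prod_{v'\in H\setminus\{v\}}(1-q_{v'})\leq\frac{K_0}{\theta}
\]
at $s$. The inequality holds because the terms $q_v\prod_{v'\neq v}(1-q_{v'})$ are probabilities of disjoint events. Sum over the at most $3^d$ components adjacent to $w$, integrate against $p_w(t)$, and sum over $w$. This gives
\[
\Lambda_L(E)\leq\theta+3^dK_0^2\Leb(E)/\theta .
\]
Optimizing over $\theta$ proves the bound for $k=0$.

For $k=d-1$, the complement of the sublevel complex is the union of the exterior of the window and the open stars of the vertices above the level. Join two vertices if they share a cube, and join all boundary vertices to an extra vertex of value $+\infty$. By Alexander duality, the diagram is a reflection of the finite degree-zero diagram of $-X$ on this graph \citep{bleile2022}. The component of the extra vertex never dies, so the same argument applies. Finally, the bound passes to vague limits on open sets, and then to Borel sets by outer regularity.
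\end{proof}

\begin{proof}[Proof of part (ii)]
Use the inner-product model, which has $2^M$ items at each site.

\medskip\noindent
\emph{Step 1: spheres with prescribed linking numbers.}
We construct a $\Z^d$-periodic family of disjoint smooth oriented spheres in $\R^d$. It contains one $k$-sphere $\alpha_i$ and one $k'$-sphere $\alpha'_i$ for each item $i$, and $\lk(\alpha_i,\alpha'_j)=A(i,j)$.

For each ordered pair $(i,j)$, place $A(i,j)$ small pairs consisting of a $k$-sphere and a $k'$-sphere with linking number one, each pair in its own ball. Assign the $k$-spheres to $i$ and the $k'$-spheres to $j$. Give each item one further unlinked sphere of each kind. Modulo translations this is a finite collection. Now join the spheres of each kind assigned to an item by oriented connected sums along arcs. The spheres have codimension at least two and $d\geq3$. By general position, the arcs can be chosen periodically, mutually disjoint, and disjoint from the spheres except at their ends. Each connected sum changes a cycle by the boundary of a thin band that avoids the spheres of the other kind, so linking numbers add.

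Let $T_i$ and $T'_j$ be disjoint periodic tubular neighbourhoods of the resulting spheres. Dilate everything by a large integer $P$.

\medskip\noindent
\emph{Step 2: the signal.}
Among the lattice points whose closed stars lie in $T_i$, choose an inclusion-minimal set $G_i$ whose induced cubical complex carries a nonzero class of $H_k(T_i)$. Among those whose closed stars lie in $T'_j$, choose an inclusion-minimal set $G'_j$ whose open stars together carry a nonzero class of $H_{k'}(T'_j)$. Such sets exist for large $P$. Select one point in each set and call it the \emph{gate}. Make all choices periodically.

Put $g=-3$ at the gate of $G_i$ and $g=-6$ on the rest of $G_i$. Put $g=3$ at the gate of $G'_j$ and $g=6$ on the rest of $G'_j$. Put $g=0$ elsewhere. Let $B_i\in[-4,-2]$ and $B'_j\in[2,4]$ be the noisy values at the gates.

Let $u_1\in(-5,-1)$ and $u_2\in(1,5)$. Reset to zero the values on those sets $G_i$ and $G'_j$ whose tubes are not inside the window. This changes $\beta_L(u)$ by $O(L^{d-1})$, and Lemma~\ref{lem:link} then applies. By minimality,
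\begin{equation}\label{eq:active}
i\text{ is active}\iff B_i\leq u_1,
\qquad
j\text{ is active}\iff B'_j>u_2 .
\end{equation}

\medskip\noindent
\emph{Step 3: change of variables.}
The variables $B_i$ and $B'_j$ are independent and atomless, and identically distributed within each family. Define
\[
s(u_1):=-2^M\log\Pp(B_i>u_1),\qquad t(u_2):=-2^M\log\Pp(B'_j\leq u_2).
\]
The active indices have the same law as the sets of items that have arrived at least once as columns by time $s(u_1)$ and as rows by time $t(u_2)$. Repeated rows and columns do not affect rank. Hence
\[
L^{-d}\E\beta_L(u)\to P^{-d}\rho\bigl(s(u_1),t(u_2)\bigr)
\]
whenever $s(u_1)$ and $t(u_2)$ are finite.

Let $I=\{0<s<b\}$ and $I'=\{0<t<b\}$. These are open intervals, on which $s$ is continuous and nondecreasing and $t$ is continuous and nonincreasing. The image of $\Lambda_\infty|_{I\times I'}$ under $(s,t)$ is $P^{-d}\mu|_{(0,b)^2}$. By \eqref{eq:par2}, the set $\{s(u_1)=t(u_2)\}$ carries at least a fraction $1-\varepsilon$ of the mass. The marginals of $\mu$ are atomless. Hence so are those of $\Lambda_\infty|_{I\times I'}$, and the countably many intervals on which $s$ or $t$ is constant carry no mass. Once they are removed, $\{s(u_1)=t(u_2)\}$ is the graph of a strictly decreasing function.
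\end{proof}

\subsection{Proof of Theorem~\ref{thm:cech}}

\begin{proof}
\emph{Step 1: the crystal.}
Take the curves $\alpha_i$ and $\alpha'_j$ of Section~\ref{app:images} with $d=3$ and $k=1$. After a periodic isotopy and a dilation, they have reach at least $10$ and mutual distances at least $20$, and each contains a segment of length $20$ parallel to the first axis. Put $\delta=1/100$. The crystal consists of three periodic sets:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item points along each $\alpha_i$, at most $\delta/10$ apart except for one gap of length $\delta/2$ in the middle of the segment;
\item for each $\alpha'_j$, the vertices of an equilateral triangle of circumradius one, centred at the middle of the segment and normal to it, all these triangles being translates of one another;
\item a maximal periodic $\delta$-separated set among the points at distance at least $\delta$ from all $\alpha_i$ and at least $3/2$ from all $\alpha'_j$.
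\end{enumerate}
Take $\vartheta$ sufficiently small. After the displacements, let $B_i$ be half the length of the gap in $\alpha_i$, and let $B'_j$ be the circumradius of the triangle of $\alpha'_j$. Then $B_i\in(\delta/5,\delta/3)$ and $B'_j\in(0.9,1.1)$. These variables are independent, and identically distributed within each family. They are atomless, being nonconstant analytic functions of variables with a joint density.

\medskip\noindent
\emph{Step 2: the active indices.}
Let $T_i$ be the open tube of radius $\delta/2$ around $\alpha_i$, and $T'_j$ the open tube of radius $0.7$ around $\alpha'_j$. Let $X$ and $Y$ be the unions of the closed balls of radii $u_1\in(\delta/5,\delta/3)$ and $u_2\in(0.9,1.1)$ around the cloud. By the nerve theorem, $\beta_L(u)$ is the rank of $H_1(X)\to H_1(Y)$. We first ignore the boundary of the window.

The balls of $X$ around points of kinds (2) and (3) are isolated and avoid the tubes $T_i$. The other balls lie in those tubes. If $B_i\leq u_1$, they form a closed chain along $\alpha_i$, so $i$ is active. If $B_i>u_1$, they avoid the cross-section of $T_i$ that bisects the gap, so $i$ is inactive.

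Every point at distance at least $3/2$ from all $\alpha'_j$ is within $2\delta$ of the cloud. Every point outside $\bigcup_jT'_j$ is therefore within $0.8+2\delta<0.9$ of the cloud, and belongs to $Y$.

If $B'_j>u_2$, follow the axis of the displaced triangle for distance two on either side of it, and follow $\alpha'_j$ elsewhere. This loop avoids $Y$ and generates $H_1(T'_j)$, so $j$ is active.

Suppose that $B'_j\leq u_2$, and let $o$ be the circumcentre of the triangle. Its plane cuts the straight part of $T'_j$ in a disc within $0.8$ of $o$. For $w$ in this disc, some vertex $v$ is such that $v-o$ makes an angle of at most $61^\circ$ with $w-o$. Since $0.8\leq2B'_j\cos61^\circ$, we get $|w-v|\leq B'_j$. So $Y$ covers this cross-section, and $j$ is inactive. This proves \eqref{eq:active}.

\medskip\noindent
\emph{Step 3: the window.}
For each tube $T_i$ that meets the window but is not contained in $[3,L-3]^3$, delete its points of kind (1). For each such tube $T'_j$, add points along $\alpha'_j$ with spacing between $0.1$ and $0.2$, so that $Y$ covers it. These changes involve $O(L^2)$ points. Each lies in a bounded number of \v{C}ech simplices up to radius $1.1$, so $\beta_L(u)$ changes by $O(L^2)$. Lemma~\ref{lem:link} now applies to the box $[3,L-3]^3$ and the remaining tubes. Step 3 of the proof of Theorem~\ref{thm:images}(ii) completes the argument.
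\end{proof}

\end{document}
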